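# Deceleration of wave fronts in two-dimensional hexagonally-packed granular crystals

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the front produced by striking an uncompressed hexagonal packing of Hertzian spheres. Simulations and experiments show that this front slows down, unlike the solitary wave in a chain or a square packing. We prove that it must. In units fixed by the impact energy, the time needed to travel $d$ sphere diameters is at least $c\,d\,[\log\min(d,1/\delta)]^{1/7}$, where $\delta$ is the strain scale of the impact. The bound holds for the geometrically exact equations, in hexagonal and triangular basins of any size, for boundary and interior strikers, and for any arrangement of materials with bounded contrast. In the small-strain limit the front speed therefore tends to zero, and the local delay of the front, averaged along a straight line, grows at least like a power of the length of that line. We also prove that the infinite crystal carries no finite-energy solitary wave, in any direction and at any amplitude. The proofs show that a front entering the packing must push sideways, and that a finite amount of energy cannot sustain this push.

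## 1 Introduction

An uncompressed granular crystal has no linear sound speed, so the speed of a signal is set by its amplitude [2]. In a chain, an impact creates a solitary wave of constant speed, whose existence was proved in [3, 4]. A square packing struck along a row behaves in much the same way [5].

Hexagonal packings are different. Leonard et al. [6] observed a decaying front in experiments and simulations, and fitted decay laws to it. From the spreading of energy over more and more spheres, they argued that waves of constant speed cannot exist. Hua and Van Gorder [1] extended the simulations to several basin shapes, to boundary and interior strikers, and to crystals made of two materials. They found scattering in each case, but also transient refocusing into regions as small as one sphere. A proof that the front slows down therefore cannot assume that the energy spreads evenly. A strongly nonlinear continuum model for such packings was recently derived in [7].

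Rigorous work has addressed other questions. Plane solitary waves in two-dimensional lattices of springs were constructed in [8, 9, 10]; such waves have infinite energy. James et al. [11] used the repulsive nature of the contacts to exclude standing breathers in uncompressed chains. General propagation bounds for anharmonic lattices [12, 13] give linear or slightly superlinear light cones, and so cannot distinguish hexagonal from square packings. We know of no earlier proof that the front in a hexagonal packing decelerates.

In this paper we prove deceleration for the equations used in [1, 6]. The main result is Theorem 2, which bounds the arrival time with no assumption on the shape of the front. Theorem 1 gives a power law along straight lines, and Theorem 3 proves the nonexistence asserted in [6].

Two of our tools have well-known ancestors. The momentum estimate is a multiplier argument in the manner of Morawetz [14]. It relies on positivity of the stress, which Serre [15] has exploited for gases and hard spheres. The selection of points on a Lipschitz graph uses the rising sun argument of F. Riesz, and is in the spirit of [16].

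Section 2 sets out the model and defines arrival times. Section 3 estimates the sideways impulse of a front from below and from above. Section 4 applies these estimates to struck basins, and Section 5 treats waves of constant speed. We discuss the results and their limits in Section 6.

## 2 Hertzian contact model and arrival times for hexagonal sphere packing

We measure lengths in sphere diameters. Let $\Lambda$ be the triangular lattice of unit spacing, and call its six unit vectors *row directions*. The basin $\Omega$ is a closed regular hexagon or equilateral triangle, with vertices in $\Lambda$ and sides along rows. The sites are the points of $\mathcal D=\Lambda\cap\Omega$. A flat wall with inward normal $\nu_l$ stands at distance $1/2$ outside each side $l$.

The sphere with site $x$ has centre $q_x=x+\delta u_x$. The equations of motion are

$$
M_x\ddot u_x=\sum_{y\ne x} f_{xy}\,n_{xy}+\sum_l f_{xl}\,\nu_l,\qquad f_{xy}=A_{xy}(r_{xy})_+^{3/2},\quad f_{xl}=B_{xl}(r_{xl})_+^{3/2},\tag{1}
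$$

where

$$
n_{xy}=\frac{q_x-q_y}{|q_x-q_y|},\qquad r_{xy}=\frac{1-|q_x-q_y|}{\delta},\qquad r_{xl}=\frac{1/2-d_{xl}}{\delta},
$$

and $d_{xl}$ is the signed distance from $q_x$ to the wall. Any two spheres may interact, so rearrangements are allowed. The coefficients $M_x$, $A_{xy}=A_{yx}$ and $B_{xl}$ are arbitrary numbers in $[1/K,K]$, which covers any pattern of material interfaces.

We include the small-strain model as the case $\delta=0$. There only lattice neighbours interact, with

$$
n^0_{xy}=x-y,\qquad r^0_{xy}=(x-y)\cdot(u_y-u_x),
$$

and a wall acts only on the spheres along its side, with $r_{xl}=-\nu_l\cdot u_x$.

For spheres of radius $R$, reference mass $M$ and reference stiffness $A$, the units of time and energy are $(M/A)^{1/2}(2R\delta)^{-1/4}$ and $A(2R\delta)^{5/2}$. We choose $\delta$ so that the impact supplies one unit of energy. For striker velocity $v_0$ this gives $\delta\propto v_0^{4/5}$ and a unit of speed proportional to $v_0^{1/5}$. A solitary wave with the same energy in a chain has speed of order one.

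Strikers are described by a nonempty set $S\subset\mathcal D$. All spheres start at their sites. Those outside $S$ start at rest and obey (1), and we regard them as motionless and unloaded for $t<0$. Spheres in $S$ may have any initial velocity and feel any additional forces, and sites in $S$ may be vacant. We require only that, at all times,

$$
H=\frac12\sum M_x|\dot u_x|^2+\frac25\sum A_{xy}(r_{xy})_+^{5/2}+\frac25\sum B_{xl}(r_{xl})_+^{5/2}\le1,\tag{2}
$$

with each contact counted once. This includes the single, multiple, angled and interior strikers of [1].

In Sections 2–4, $c$ and $C$ denote positive constants depending only on $K$. We assume $0\le\delta\le\delta_0$, where $\delta_0>0$ is small and also depends only on $K$. By (2), velocities and overlaps are at most $C$, and $\sum f^{5/3}\le C$.

**Lemma 1.** *Suppose that $x$ and its neighbouring sites are occupied, and that $\delta|u_y|\le1/20$ at each of them. Then sphere $x$ touches only its lattice neighbours and the walls along sides containing $x$.*

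*Proof.* By (2), distinct centres are at least $1-C\delta$ apart, and every centre is within $C\delta$ of $\Omega$. Hence every centre is within $0.6$ of a site. Let sphere $z$ touch sphere $x$, and let $y$ be a site within $0.6$ of $q_z$. Then $|y-x|\le1.65<\sqrt3$, so $y$ is $x$ or one of its neighbours. It follows that $|q_z-q_y|\le0.65$, which forces $z=y$. Finally, a site that is not on a side is at distance at least $(1+\sqrt3)/2$ from the corresponding wall. ∎

Very small precursors run ahead of any front, so arrival must be defined with some care. Put $\kappa=10^{-3}K^{-4}$. The *arrival time* is $\theta_x=0$ for $x\in S$, and otherwise

$$
\theta_x=\inf_{t>0}\Big\{t+\big(\kappa/|u_x(t)|\big)^{1/4}\Big\}.
$$

Equivalently, $\theta_x$ is the largest number for which

$$
|u_x(t)|\le\kappa(\theta_x-t)^{-4}\qquad\text{for all } t<\theta_x .\tag{3}
$$

A detector with displacement threshold $\mu$ thus cannot respond before time $\theta_x-(\kappa/\mu)^{1/4}$. From (3) and the velocity bound we also have

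$$
|u_x(t)|\le C\big(1+(t-\theta_x)_+\big).\tag{4}
$$

If $x\notin S$ and $\theta_x<\infty$, the infimum is attained at some time $t_x$. We write $s_x=\theta_x-t_x$, so that $|u_x(t_x)|=\kappa s_x^{-4}$. The *local delay* is

$$
\Delta_x=\theta_x-\min\{\theta_y:\ y\in\mathcal D,\ |y-x|\le2\}.
$$

Its reciprocal measures the local speed of the front.

**Lemma 2.** *If $x\notin S$ and $\theta_x<\infty$, then $\Delta_x\ge s_x/2\ge c$.*

*Proof.* By (4), $|u_x(t_x)|\le C$, so $s_x\ge c$. Suppose that every neighbour $y$ has $\theta_y>\theta_x-s_x/2$. Then no neighbour is in $S$. For $t\le t_x$, (3) gives $|u_y(t)|\le16\kappa(\theta_x-t)^{-4}$, and Lemma 1 applies by (4). Since $r_{xy}\le|u_x|+|u_y|$ and $r_{xl}\le|u_x|$, and there are at most eight contacts,

$$
|\ddot u_x(t)|\le8K^2(17\kappa)^{3/2}(\theta_x-t)^{-6}.
$$

Integrating twice from rest gives $|u_x(t_x)|\le\frac25K^2(17\kappa)^{3/2}s_x^{-4}<\kappa s_x^{-4}$, a contradiction. ∎

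Starting from a site $x_0$ with finite arrival time, choose $x_{k+1}$ to minimize $\theta$ within distance $2$ of $x_k$. We call this the *arrival path* of $x_0$. Each step lowers $\theta$ by $\Delta_{x_k}\ge c$, so the path ends in $S$. In particular,

$$
\theta_x\ge c\,\mathrm{dist}(x,S).\tag{5}
$$

This is the usual linear bound, which makes no essential use of the hexagonal geometry.

## 3 Sideways impulse generated by a wave front

Fix a time $t^*$ and a number $T\ge1$ with $\delta T^4\le1$. We call a closed disc $U$ *regular* if

- it contains no site of $S$;
- it meets at most one side of $\Omega$;
- every site $y\in U$ has $\theta_y\ge t^*-T$.

For $t\le t^*$, (4) gives $|u_y|\le CT$ in $U$, and hence $\delta|u_y|\le C\delta^{3/4}\le1/20$. Lemma 1 therefore applies at every site whose neighbours lie in $U$. For neighbours $y,z\in U$, Taylor expansion gives

$$
|n_{yz}-n^0_{yz}|+|r_{yz}-r^0_{yz}|\le C\delta T^2\le CT^{-2}.\tag{6}
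$$

Let $a$ be a row direction and $w$ a unit vector perpendicular to it. A contact between neighbours $y,z$ is *axial* if $y-z=\pm a$. All other contacts, including those with walls, are *oblique*. The *impulse* of a contact over a time interval is $\int f\,dt$.

### 3.1 Lower bound at first arrival

**Lemma 3.** *There is a constant $L\ge1$, depending only on $K$, with the following property. Let a regular disc contain the disc of radius $2$ about the site $x$. Suppose that $\theta_x\le t^*$ and that $h=L\Delta_x$ satisfies $h^3\le T$. Then, for each row direction $a$, some oblique contact of a sphere within distance $1$ of $x$ has impulse at least $h^{-5}$ over $[\theta_x-2h,\theta_x]$.*

*Proof.* By Lemma 2 we may take $L$ so large that $h\ge1$. The constants below do not depend on $L$. Put $t_0=\theta_x-\Delta_x-h$ and $I=[t_0,\theta_x]$. Then $|I|\le2h$, and $t_x\in I$ by Lemma 2.

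All sites within distance $2$ of $x$ have arrival time at least $t_0+h$. For $|y-x|\le1$ and $t\le t_0$, (3) therefore gives $|\ddot u_y|\le C(t_0+h-t)^{-6}$. Hence

$$
|u_y(t_0)|\le h^{-4},\qquad|\dot u_y(t_0)|\le Ch^{-5}.\tag{7}
$$

Suppose that every oblique contact of these spheres has impulse less than $h^{-5}$ over $I$. Write $Y_y=w\cdot u_y$. By (6), an axial contact exerts a force of at most $CT^{-2}\le Ch^{-6}$ in the direction $w$. Together with (7), this gives $|Y_y|\le Ch^{-4}$ on $I$ whenever $|y-x|\le1$.

Let $y$ be an axial neighbour of $x$, and let $z\in\mathcal D$ be a common neighbour of $x$ and $y$. Substituting $z=\frac12(x+y)\pm\frac{\sqrt3}2w$ into the definition of $r^0$ gives

$$
r^0_{xy}=2r^0_{xz}+2r^0_{zy}\mp\sqrt3\,(Y_x+Y_y-2Y_z).\tag{8}
$$

By (6) and the bound on $Y$, we obtain $f_{xy}\le C(f_{xz}+f_{zy}+h^{-6})$ on $I$. The contacts $xz$ and $zy$ are oblique. Hence every contact of $x$ has impulse at most $Ch^{-5}$ over $I$, and (7) gives $|u_x(t_x)|\le C_1h^{-4}$.

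On the other hand, Lemma 2 gives $|u_x(t_x)|\ge\kappa(2\Delta_x)^{-4}=\kappa L^4h^{-4}/16$. This is a contradiction once $L^4>16C_1/\kappa$. ∎

Identity (8) is where the hexagonal packing differs from the square one. An axial contact cannot be compressed unless an oblique contact is also compressed or the spheres move sideways.

### 3.2 Upper bound along a Lipschitz graph

Call a set $P$ of sites *$a$-flat* if $|w\cdot(p-p')|\le\frac85|a\cdot(p-p')|$ for all $p,p'\in P$.

**Lemma 4.** *Let $P$ be $a$-flat with diameter at most $\ell$, and let $2\le W\le\min(\ell,T)$. Suppose that a regular disc $U$ contains the $(2W+1)$-neighbourhood of $P$. Consider the oblique contacts of spheres within distance $1$ of $P$. Their total impulse over any interval $I\subset(-\infty,t^*]$ is at most*

$$
C\Big[(\ell W)^{1/2}+|I|\,\ell^{2/5}W^{-3/5}\Big].
$$

*Proof.* If $U$ meets a side with inward normal $\nu$, choose the sign of $w$ so that $w\cdot\nu\ge1/2$. This is possible because $w$ and $\nu$ are both perpendicular to row directions.

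The set $P$ lies on a graph $w\cdot y=\Gamma(a\cdot y)$, where $\Gamma:\mathbb R\to\mathbb R$ is $\frac85$-Lipschitz. The function $\phi(y)=w\cdot y-\Gamma(a\cdot y)$ is $2$-Lipschitz. Label each oblique pair of neighbours so that $w\cdot(y-z)=\sqrt3/2$. Then

$$
\phi(y)-\phi(z)\ge\frac{\sqrt3}2-\frac45>0.06 .\tag{9}
$$

Define

$$
G_y=\min\{10,(\phi(y)+5)_+\},\qquad\chi_y=\min\{1,(2-\mathrm{dist}(y,P)/W)_+\},\qquad\psi_y=G_y\chi_y .
$$

Within distance $2$ of $P$ we have $\chi_y=1$ and $G_y=\phi(y)+5\ge1$.

Sites within distance $2W+1$ of $P$ have $|\phi|\le CW$, and their values of $a\cdot y$ lie in an interval of length $C\ell$. There are thus at most $C\ell W$ of them. By (2) and the Cauchy–Schwarz inequality, the weighted momentum

$$
\Pi(t)=\sum_yM_y\psi_y\,w\cdot\dot u_y
$$

satisfies $|\Pi|\le C(\ell W)^{1/2}$. By (1),

$$
\dot\Pi=\sum_{\{y,z\}}f_{yz}\,(w\cdot n_{yz})(\psi_y-\psi_z)+\sum_{y,l}f_{yl}\,(w\cdot\nu_l)\,\psi_y .
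$$

The wall terms are nonnegative, and are at least $f_{yl}/2$ within distance $1$ of $P$. In the first sum, replacing $n$ by $n^0$ costs at most $Cf_{yz}/W$ per contact, by (6). The axial terms then vanish. For an oblique pair,

$$
\psi_y-\psi_z\ge\chi_y(G_y-G_z)-10/W .
$$

By (9), the first term on the right is nonnegative. It is at least $0.06$ when both sites are within distance $2$ of $P$.

Let $F(t)$ be the sum of the forces in the contacts named in the lemma. We have shown that

$$
\dot\Pi\ge cF-\frac CW\sum f,
$$

where the last sum runs over at most $C\ell W$ contacts. Since $\sum f^{5/3}\le C$, Hölder's inequality bounds this sum by $C(\ell W)^{2/5}$. Integration over $I$ completes the proof. ∎

The two lemmas limit the number of sites on a Lipschitz graph at which the front can be fast.

**Proposition 5.** *Let $P$ be an $a$-flat set of diameter at most $\ell$, whose points are more than $4$ apart. Suppose that $\Delta_x\le\Delta$ and $\theta_x\le t^*$ on $P$, and that these arrival times lie in an interval of length $\tau\ge\Delta$. Put $W=(\tau^{10}/\ell)^{1/11}$. Assume that $2\le W\le\min(\ell,T)$, that $(L\Delta)^3\le T$, and that a regular disc contains the $(2W+1)$-neighbourhood of $P$. Then*

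$$
|P|\le C\Delta^5(\ell\tau)^{5/11}.
$$

*Proof.* Lemma 3 supplies $|P|$ distinct oblique contacts. Each has impulse at least $(L\Delta)^{-5}$ within a common time interval of length at most $(1+2L)\tau$. With the stated $W$, both terms in Lemma 4 are at most $C(\ell\tau)^{5/11}$. ∎

## 4 Wave propagation due to boundary and interior strikers

We first show that the corners of the basin can be avoided.

**Lemma 6.** *Let $D\ge100$. Let $p_0,p_1,\dots$ be points of $\Omega$ with steps of length at most $2$, and suppose that they reach distance $D/2$ from $p_0$. Then some $p_i$ with $|p_i-p_0|\le D/2$ is the centre of a disc of radius $D/200$ that meets at most one side.*

*Proof.* Put $\rho=D/200$. The sides of $\Omega$ have length at least $D/4$, so a disc of radius $\rho$ cannot meet two nonadjacent sides. If it meets two adjacent sides, its centre is within $4\rho$ of their common vertex. The vertices therefore exclude at most six intervals of values of $|p_i-p_0|$, each of length $8\rho$. The rest of $[0,D/2]$ contains an interval longer than $D/28>2$, and some $|p_i-p_0|$ lies in it. ∎

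### 4.1 Propagation along straight lines

**Theorem 1.** *Let $\sigma\subset\Omega$ be a segment of length $\ell\ge\ell_0(K)$, in any direction, at distance at least $\ell$ from $S$. Let $Q$ be the set of sites within distance $1$ of $\sigma$. Suppose that $T=\max_Q\theta_x$ is finite and $\delta T^4\le1$. Then*

$$
\frac1{|Q|}\sum_{x\in Q}\Delta_x\ge c\,\ell^{1/60}.
$$

*Proof.* Take $t^*=T$, and note that $T\ge c\ell$ by (5). Lemma 6 gives a point $p\in\sigma$ for which the disc of radius $\ell/200$ about $p$ is regular. Let $\sigma'$ be the part of $\sigma$ within $\ell/400$ of $p$, and let $Q'$ be the set of sites within distance $1$ of $\sigma'$. Both $|Q|$ and $|Q'|$ are comparable to $\ell$. It therefore suffices to bound the mean $\bar\Delta$ of $\Delta_x$ over $Q'$, and we may assume $\bar\Delta\le\ell^{1/60}$.

The set $Q'$ is connected by steps of length at most $2$, and $|\theta_x-\theta_y|\le\Delta_x+\Delta_y$ across such a step. Its arrival times therefore lie in an interval of length $\tau=2|Q'|\bar\Delta$.

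At least half of its sites have $\Delta_x\le2\bar\Delta$. From these, choose a set $P$ with $|P|\ge c\ell$ whose points are at least $20$ apart. Let $a$ be a row direction within $30^\circ$ of $\sigma$. Differences of points of $P$ make an angle of less than $36^\circ$ with $\pm a$, so $P$ is $a$-flat.

Here $c\ell^{9/11}\le W\le C\ell^{5/6}$, so Proposition 5 applies for large $\ell$. It gives $\ell\le C\bar\Delta^5(\ell^2\bar\Delta)^{5/11}$, that is, $\bar\Delta^{60/11}\ge c\ell^{1/11}$. ∎

### 4.2 Propagation along arbitrary paths

Theorem 1 does not bound the arrival time, since a fast signal might follow a crooked path. The next result allows for this.

**Theorem 2.** *Let $0\le\delta\le\delta_0(K)$. Every site at distance $d\ge d_0(K)$ from $S$ satisfies*

$$
\theta_x\ \ge\ c\,d\,\big[\log\min(d,1/\delta)\big]^{1/7},
$$

*where $1/0=\infty$. The constant $c$ depends only on $K$. In particular, $|u_x(t)|\le Cd^{-4}$ up to half of this time.*

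*Proof.* The last assertion follows from (3). We prove the bound on $\theta_x$ in four steps.

*Step 1: a local statement.* It is enough to show that, if $D\ge D_0(K)$, $\delta D^8\le1$, $\mathrm{dist}(x,S)>D$ and $\theta_x<\infty$, then

$$
\theta_x-\min_{|y-x|\le D}\theta_y\ge cD(\log D)^{1/7}.\tag{10}
$$

Indeed, take $D=\min(d/2,\delta^{-1/8})$. Apply (10) at $x$, then at the minimizing site, and so on. This can be done at least $d/(2D)$ times, and summing gives the theorem.

*Step 2: the path of the signal.* Put $T=D^2$ and $t^*=\theta_x$. We may assume that the left side of (10) is at most $T$. By Lemma 6, the arrival path of $x$ contains a site $x^*$ that is the centre of a regular disc of radius $D/200$, lying within distance $D$ of $x$.

Keep the part of the path from $x^*$ to the first subsequent site at distance at least $D/400$ from $x^*$. Let $J$ be the interval spanned by its arrival times. It suffices to prove $|J|\ge cD(\log D)^{1/7}$.

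Define a piecewise linear curve by $\gamma(\theta_{x_k})=x_k$, and extend it by constants outside $J$. On the step between $x_{k+1}$ and $x_k$ its speed is at most $2/\Delta_{x_k}$. By Lemma 2, this is at most a constant $V_0\ge1$. Set

$$
V(\lambda)=\sup_t\frac{|\gamma(t+\lambda)-\gamma(t)|}{\lambda}\le V_0 .
$$

*Step 3: loss of speed between scales.* We claim that, for integers $\lambda\ge\lambda_0(K)$ with $\lambda^{12}\le D$,

$$
V(\lambda^{12})\le\max\big\{0.7\,V(\lambda),\ C_2\lambda^{-1/66}\big\}.\tag{11}
$$

Write $V=V(\lambda)$ and $m=\lambda^{11}$. The triangle inequality gives $V(\lambda^{12})\le V$. We may therefore assume that $V\ge\lambda^{-1/66}$ and $V(\lambda^{12})>0.7V$, and we must show that $V\le C_2\lambda^{-1/66}$.

For some $t$, the points $p_i=\gamma(t+i\lambda)$, $0\le i\le m$, satisfy

$$
|p_i-p_{i-1}|\le V\lambda,\qquad|p_m-p_0|\ge0.7\,mV\lambda .
$$

Choose a row direction $a$ within $30^\circ$ of $p_m-p_0$, and define the unit vectors $e_\pm=(8a\pm5w)/\sqrt{89}$. Then

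$$
(e_++e_-)\cdot(p_m-p_0)\ge\frac{16}{\sqrt{89}}\cdot\frac{\sqrt3}2\cdot0.7\,mV\lambda>1.028\,mV\lambda .
$$

Consider the two sequences $z_i^\pm=e_\pm\cdot p_i-0.004\,iV\lambda$. Call $i\ge1$ a *record* of a sequence if its $i$th term exceeds all earlier terms. The running maximum rises only at records, and by at most $V\lambda$ each time. Thus $z^\pm$ has at least $(z_m^\pm-z_0^\pm)/(V\lambda)$ records.

The two counts sum to at least $1.02\,m$, so at least $m/50$ indices are records of both sequences. For each such $i$,

$$
e_\pm\cdot(p_i-p_j)>0.004\,(i-j)V\lambda\qquad\text{for all }j<i.\tag{12}
$$

Taking $j=i-1$ shows that the speed of $\gamma$ exceeds $0.004V$ at some time in $[t+(i-1)\lambda,t+i\lambda]$. Let $y_i$ be the later-arriving endpoint of the step on which this happens. Then

$$
\Delta_{y_i}\le500/V,\qquad|y_i-p_i|\le V_0\lambda+2,\qquad t\le\theta_{y_i}\le t+\lambda^{12}+500/V .
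$$

Retain every $N$th common record, where $N=\lceil C_3/V\rceil$ and $C_3$ is chosen so that $0.004\,C_3\lambda\ge2(V_0\lambda+2)+5$. By (12), retained indices $j<i$ satisfy $e_\pm\cdot(y_i-y_j)\ge5$. The corresponding sites thus form an $a$-flat set $P$, with points at least $5$ apart and with $|P|\ge cmV$.

We apply Proposition 5 with $\Delta=500/V$, $\ell=2V_0\lambda^{12}$ and $\tau=2\lambda^{12}$. Then $W$ is comparable to $(\lambda^{12})^{9/11}\le D^{9/11}$, and $(L\Delta)^3\le C\lambda^{1/22}$. Also, $P$ lies within $D/400+2$ of $x^*$. All the hypotheses therefore hold when $\lambda_0$ is large, and we obtain

$$
c\lambda^{11}V\le CV^{-5}\lambda^{120/11}.
$$

Hence $V^6\le C\lambda^{-1/11}$, which proves (11).

*Step 4: iteration.* Let $\lambda_k=\lambda_0^{12^k}$. Take the integer $\lambda_0$ so large that $C_2\lambda_k^{-1/66}\le0.7^{k+1}V_0$ for all $k\ge0$. By (11) and induction, $V(\lambda_k)\le0.7^kV_0$ whenever $\lambda_k\le D$.

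For the largest such $k$ we have $12^{k+1}\log\lambda_0>\log D$. Since $0.7^7<1/12$, it follows that $V(\lambda_k)\le C(\log D)^{-1/7}$. Covering $J$ by intervals of length $\lambda_k$ gives

$$
\frac D{400}\le V(\lambda_k)\,(|J|+\lambda_k)\le C(\log D)^{-1/7}(|J|+D).
$$

For large $D$ this yields $|J|\ge cD(\log D)^{1/7}$, and (10) follows. ∎

## 5 Wave propagation at constant speed

We now consider the infinite crystal, with no walls or strikers. Here $\delta>0$ need not be small, and constants may depend on the solution.

**Theorem 3.** *Let $u$ solve (1) on $\Lambda$ for all real $t$, with bounded energy and with the distances between centres bounded away from zero. Assume that $u_x(t)\to0$ as $t\to-\infty$ for each $x$. Suppose that one of the following holds:*

1. *$u_{x+v_*}(t+t_p)=u_x(t)$ for some $v_*\in\Lambda$ and $t_p>0$;*
2. *$u_x(t)=\Phi(x-t\mathbf c)$ for some continuous $\Phi$ and some $\mathbf c\ne0$.*

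*Then $u\equiv0$.*

The first case includes travelling breathers. The second includes solitary waves in every direction.

*Proof.* If $v_*=0$, then each $u_x$ is periodic and tends to zero, so it vanishes. If $\mathbf c$ is parallel to a lattice vector, the second case is contained in the first. We may thus assume that $v_*\neq0$ in the first case, and that $\mathbf c$ is parallel to no lattice vector in the second. Let $e$ be the unit vector along $v_*$ or $\mathbf c$, and let $w\perp e$ be a unit vector.

Put $G(q)=\arctan(w\cdot q)$ and

$$
g_{xy}=f_{xy}\,(w\cdot n_{xy})\,\big(G(q_x)-G(q_y)\big)\ge0 .
$$

For large $N$, let $\sigma_N=\{se:0\le s\le N\}$ and $W=N^{9/11}$. Choose a smooth function $0\le\chi\le1$ with $|\nabla\chi|\le C/W$, equal to $1$ within distance $W$ of $\sigma_N$ and to $0$ beyond distance $2W$. Set

$$
\Pi=\sum_xM_x\,G(q_x)\chi(q_x)\,w\cdot\dot u_x .
$$

Because the centres are separated, at most $CNW$ spheres and contacts contribute at any time. Hence $|\Pi|\le C(NW)^{1/2}$.

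In $\dot\Pi$, the time derivative of $G(q_x)$ gives nonnegative terms. That of $\chi(q_x)$ gives terms of total size at most $C/W$, by the energy bound. Treating the contact terms as in Lemma 4, we find

$$
\dot\Pi\ge\sum_{\{x,y\}}\min\{\chi(q_x),\chi(q_y)\}\,g_{xy}-C(NW)^{2/5}/W .
$$

The integral of this sum over any time interval of length $O(N)$ is therefore $O(N^{10/11})$.

Suppose that $g_{xy}(t_1)>0$ for some pair and some time. In the first case, the translates of this pair by multiples of $v_*$ repeat its motion. They contribute at least $cN$ to such an integral, a contradiction.

In the second case, for each $\varepsilon>0$, equidistribution gives at least $c_\varepsilon N$ lattice vectors $v$ within $\varepsilon$ of $\sigma_N$. For these,

$$
u_{x+v}\big(t+e\cdot v/|\mathbf c|\big)=\Phi\big(x-t\mathbf c+(w\cdot v)w\big).
$$

For small $\varepsilon$, continuity of $\Phi$ shows that each pair $x+v$, $y+v$ contributes a fixed positive amount. This is again a contradiction.

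Thus every loaded contact has $w\cdot n_{xy}=0$. It follows that $w\cdot\ddot u_x=0$, and the limit as $t\to-\infty$ gives $u_x=X_xe$. Spheres therefore move on lines parallel to $e$, and spheres on different lines never overlap.

Let $b\ne e$ be a row direction with $b\cdot e>0$. Since spheres $x$ and $x+b$ do not overlap, their longitudinal separation $b\cdot e+\delta(X_{x+b}-X_x)$ has modulus at least $b\cdot e$. It is continuous, and tends to $b\cdot e$ as $t\to-\infty$. Hence $X_{x+b}\ge X_x$ at all times.

Every lattice vector $v$ that is a positive multiple of $e$ is a sum of such vectors $b$. Consequently $X_{x+v}\ge X_x$, and spheres on the same line never overlap either. All forces vanish, and so $u\equiv0$. ∎

## 6 Discussion

We have proved that the front in a struck hexagonal crystal decelerates. In the small-strain model its mean speed over a distance $d$ is at most $C(\log d)^{-1/7}$ times the speed of a chain solitary wave with the same energy. In the exact model the same factor holds up to $d=1/\delta$. Beyond that distance the factor is $C(\log(1/\delta))^{-1/7}$, which tends to zero with the striker velocity.

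These bounds are uniform over basin sizes, strikers and material arrangements. Neither a straight wall nor an interface of the kind simulated in [1] can guide the leading front without such a loss of speed. The refocusing seen there is consistent with our results, since the estimates use only the total energy and allow it to concentrate.

The results have several limits. They are asymptotic, and the constants are too poor to give predictions for basins with eleven spheres on an edge. The stepped rim of a circular basin is covered only by counting the rim as part of $S$. For fixed $\delta>0$, we have excluded steady waves but have not shown that every front speed tends to zero.

We also do not expect the exponents to be sharp. If the energy stayed in a ring of bounded width, the particle velocity would scale as $d^{-1/2}$ and the arrival time as $d^{11/10}$. This is a heuristic, and we have not proved it. The logarithm in Theorem 2 comes from allowing the arrival path to change direction on many scales. Showing that the true path stays close to a straight line would be a natural route to a power law for the arrival time.

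## References

1. T. Hua, R. A. Van Gorder, Wave propagation and pattern formation in two-dimensional hexagonally-packed granular crystals under various configurations, Granular Matter **21**, 3 (2019); arXiv:1803.07190.
2. V. F. Nesterenko, *Dynamics of Heterogeneous Materials* (Springer, New York, 2001).
3. G. Friesecke, J. A. D. Wattis, Existence theorem for solitary waves on lattices, Commun. Math. Phys. **161**, 391 (1994).
4. R. S. MacKay, Solitary waves in a chain of beads under Hertz contact, Phys. Lett. A **251**, 191 (1999).
5. A. Leonard, F. Fraternali, C. Daraio, Directional wave propagation in a highly nonlinear square packing of spheres, Exp. Mech. **53**, 327 (2013).
6. A. Leonard, C. Chong, P. G. Kevrekidis, C. Daraio, Traveling waves in 2D hexagonal granular crystal lattices, Granular Matter **16**, 531 (2014).
7. S. Cominelli, R. Cottereau, S. Gavrilyuk, B. Lombard, F. Petitpas, Strongly non-linear continuous model for wave propagation in 2D granular media: derivation and hyperbolicity analysis, arXiv:2610.31738 (2026).
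8. G. Friesecke, K. Matthies, Geometric solitary waves in a 2D mass-spring lattice, Discrete Contin. Dyn. Syst. B **3**, 105 (2003).
9. F. Chen, M. Herrmann, KdV-like solitary waves in two-dimensional FPU-lattices, arXiv:1703.10358 (2017).
10. C. Chong, P. G. Kevrekidis, G. Biondini, W. Reichel, Traveling and dispersive shock waves in a two-dimensional Fermi-Pasta-Ulam-Tsingou lattice, arXiv:2606.30353 (2026).
11. G. James, P. G. Kevrekidis, J. Cuevas, Breathers in oscillator chains with Hertzian interactions, Physica D **251**, 39 (2013).
12. C. Marchioro, A. Pellegrinotti, M. Pulvirenti, L. Triolo, Velocity of a perturbation in infinite lattice systems, J. Stat. Phys. **19**, 499 (1978).
13. P. Buttà, E. Caglioti, S. Di Ruzza, C. Marchioro, On the propagation of a perturbation in an anharmonic system, J. Stat. Phys. **127**, 313 (2007).
14. C. S. Morawetz, Time decay for the nonlinear Klein–Gordon equation, Proc. Roy. Soc. A **306**, 291 (1968).
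15. D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, Ann. Inst. H. Poincaré C **35**, 1209 (2018); see also arXiv:2002.09157.
16. G. Alberti, M. Csörnyei, D. Preiss, Structure of null sets in the plane and applications, in *European Congress of Mathematics, Stockholm 2004* (European Mathematical Society, 2005).
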